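\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=28mm,right=28mm,top=25mm,bottom=25mm]{geometry}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
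\newcommand{\Xc}{\mathcal X}
\newcommand{\Kb}{\overline K}
\newcommand{\rd}{\mathfrak d}

\title[Hypersurfaces without rational points]
  {Hypersurfaces without rational points and Hilbert's tenth problem
   over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over every number field, we prove that almost all hypersurfaces of degree
$d\ge2n+1$ in $\PP^n$ have no rational point, with a power saving. Over
$\Q$ this is the Poonen--Voloch conjecture in that range, and it shows that
a positive proportion of these hypersurfaces violate the Hasse principle.
A relative version shows that every projective variety lies on a smooth
hypersurface with exactly the same rational points. We deduce that the
existence of a rational point is undecidable for smooth hypersurfaces of
suitable fixed degree and dimension, answering a question of Poonen. Thus
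the absence of rational points, a diophantine condition for quadrics and
Severi--Brauer varieties, is not diophantine for smooth hypersurfaces.
All these results use Vojta's height inequality, whose proof was recently
announced by OpenAI. We apply it to the subvarieties of a fibre product of
many neighbouring hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a number field. We are concerned with families of varieties
over $K$, and with the set of parameters for which there is no rational
point. We ask how large this set is, and whether it can be defined in the
following sense.

\begin{definition}
A subset of $K^m$ is \emph{diophantine over $K$} if it is the image, under
a coordinate projection, of the set of $K$-solutions of finitely many
polynomial equations over $K$.
\end{definition}

We encode elements of $K$ by their coordinates in a fixed $\Q$-basis. Every
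diophantine set is then recursively enumerable. The existence of a rational
point is always a diophantine condition on the parameters. Hu
\cite[Section~8]{Hu26} shows that its absence is also diophantine for
quadrics and for generalized Severi--Brauer varieties, by finding witnesses
for local obstructions. This cannot hold for all families: Bhargava and
Burungale \cite{BB26a} prove that $\Z$ is diophantine over $\Q$, and by a
theorem of Poonen \cite{Poo09} the resulting undecidability persists for
smooth projective varieties. Poonen asks at the end of \cite{Poo09} whether
the problem for smooth \emph{hypersurfaces} is equivalent to the general
one. The usual way of combining equations into one, by a norm form, gives
singular hypersurfaces. A smooth hypersurface of dimension at least three is
simply connected and has only constant Brauer classes
\cite[Appendix~A]{PV04}, so neither descent nor reciprocity restricts its
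rational points.

Fix $n,d\ge2$. We identify a form $F\in K[X_0,\ldots,X_n]$ of degree $d$
with its vector of coefficients, and write $Y_F\subseteq\PP^n$ for its zero
scheme. Let $\Sc_{n,d}(K)$ be the set of forms for which $Y_F$ is a smooth
hypersurface. Our main result is as follows.

\begin{theorem}\label{main theorem}
Let $K$ be a number field. There is an integer $n_0$ such that, for all
$n\ge n_0$ and $d\ge2n+3$, the set
\[
 \Nc_{n,d}(K)=\{F\in\Sc_{n,d}(K):Y_F(K)=\varnothing\}
\]
is not recursively enumerable, and hence is not diophantine over $K$.
No algorithm decides whether a smooth hypersurface of degree $d$ in $\PP^n$
has a $K$-point, even among those with points over every completion of $K$.
\end{theorem}

We deduce this from a statement about random hypersurfaces. For $H\ge1$,
let $B(H)$ be the set of $a\in\CO_K$ all of whose complex conjugates have
absolute value at most $H$. The \emph{degree} of $P\in\PP^n(\Kb)$ is
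$[K(P):K]$.

\begin{theorem}\label{counting theorem}
Let $n,r\ge1$, and let $g_1,\ldots,g_s\in K[X_0,\ldots,X_n]$ be forms with
\[
 e_j:=d-\deg g_j\ge2n+2r-1\qquad(1\le j\le s).
\]
Consider the tuples $(f_1,\ldots,f_s)$ of forms of degrees
$e_1,\ldots,e_s$ with coefficients in $B(H)$. There is $\theta>0$ such that,
for all but a proportion $O(H^{-\theta})$ of these tuples, every zero of
degree at most $r$ of
\[
 F=g_1f_1+\cdots+g_sf_s
\]
in $\PP^n(\Kb)$ is a common zero of $g_1,\ldots,g_s$.
\end{theorem}

Poonen and Voloch \cite[Section~2]{PV04} conjectured that, for $d>n+1$,
the forms over $\Z$ with a nontrivial rational zero have density zero. The
case $s=1$, $g_1=1$ proves this when $d>2n$.

\begin{corollary}\label{cor:PV}
Let $n\ge2$ and $d\ge2n+1$. There is $\theta>0$ such that, for all but a
proportion $O(H^{-\theta})$ of the forms $F$ of degree $d$ with coefficients
in $B(H)$, the hypersurface $Y_F\subseteq\PP^n$ has no point of degree at
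most $(d+1)/2-n$. In particular, it has no $K$-point. For $K=\Q$, a positive
proportion of these forms define smooth counterexamples to the Hasse
principle.
\end{corollary}

The arithmetic input is Vojta's height inequality, conjectured in
\cite{Voj98} and stated below as Theorem~\ref{thm:vojta}. Its proof appears
in a preprint of December 2026 \cite[Theorem~A]{OAI26}. We use only the
statement and have not checked that proof. All theorems and corollaries of
this paper depend on it, and may equally be read as consequences of Vojta's
conjecture. We do not settle the Poonen--Voloch conjecture for
$n+2\le d\le2n$; see Remark~\ref{rem:range}.

Sarnak and Wang \cite{SW95} and Poonen \cite{Poo01} deduced from conjectures
of Lang that some smooth hypersurfaces, respectively complete intersections,
of dimension at least three violate the Hasse principle. Browning and
Dietmann \cite{BD09} studied random diagonal forms of large degree under a
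generalized $abc$ conjecture. In the opposite range $d\le n$, Browning,
Le Boudec and Sawin \cite{BLS23} proved the Hasse principle for almost all
hypersurfaces over $\Q$, apart from the case of cubic surfaces.

Two difficulties separate Vojta's inequality from
Theorem~\ref{counting theorem}. On the universal hypersurface, its
exceptional set may meet every fibre. Outside that set it bounds the size of
a point only by a large power of $H$, which leaves far more candidate points
than there are forms. We therefore consider many hypersurfaces at once,
whose equations share one large part and differ by small perturbations.
The proof has three steps. Proposition~\ref{prop:canonical} constructs a
canonical form on every subvariety of their fibre product that dominates
the space of equations. Proposition~\ref{prop:height} turns this into a bound
for the sum of the heights of the points, in which the large part is counted
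only once. Section~\ref{sec:counting} deduces that forms with a large zero
are sparse in almost every small box.

The construction of canonical forms adapts the variational method of Clemens,
Ein and Voisin \cite{Cle86,Ein88,Ein91,Voi96}, which is also the origin of
the bound $2n+1$. The use of fibre products to obtain uniformity is due to
Caporaso, Harris and Mazur \cite{CHM97}. Ih \cite{Ih02} derived height bounds
in families from Vojta's conjecture, and simultaneous translates of one
equation occur in Vojta's work on B\"uchi's problem \cite{Voj00}. What we add
is the simultaneous height inequality, whose exceptional set involves only
the equations, and its use for counting.

For a central simple algebra over $K(T)$, the specializations whose
Severi--Brauer variety has no rational point form a diophantine set
\cite[Corollary~1.5]{Hu26}. One-parameter families of smooth hypersurfaces
behave as differently as possible.

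\begin{corollary}\label{cor:specialization}
Let $A\subseteq K$ be recursively enumerable. There are $n,d$ and a form
$F(T;X)\in K[T][X_0,\ldots,X_n]$ of degree $d$ in $X$ such that, for every
$a\in K$, the equation $F(a;X)=0$ defines a smooth hypersurface $Y_a$ with
points over every completion of $K$, and
\[
 A=\{a\in K:Y_a(K)\ne\varnothing\}.
\]
\end{corollary}

\section{Arithmetic and diophantine preliminaries}

\subsection{Heights and Vojta's inequality}
Put $\kappa=[K:\Q]$. We write $h$ for the absolute logarithmic height on
projective space. For a vector $a\in K^M$ put $h(a)=h(1:a)$, so that
$h(a)\le\log H$ on $B(H)^M$. The height of a form is the height, in this
affine sense, of its vector of coefficients. For a divisor $A$ on a smooth
projective variety, $h_A$ denotes an associated height. We use functoriality
and additivity of $h_A$, and the fact that it is bounded below outside the
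support of $A$ when $A$ is effective; see \cite[Theorem~B.3.2]{HS00}. For an
algebraic point $w$ of a $K$-variety, put
\[
 \rd(w)=\frac{\log|\operatorname{disc}K(w)|}{[K(w):\Q]}.
\]

\begin{theorem}[Vojta's inequality]\label{thm:vojta}
Let $W$ be a smooth projective integral $K$-variety with canonical divisor
$\Kc_W$. Let $A$ be a big divisor on $W$, let $\rho\ge1$, and let
$\varepsilon>0$. There are a proper closed subset $Z\subset W$ and a constant
$C$ such that
\[
 h_{\Kc_W}(w)\le\rd(w)+\varepsilon h_A(w)+C
\]
for all $w\in(W\setminus Z)(\Kb)$ with $[K(w):K]\le\rho$.
\end{theorem}

This is the case of an empty boundary divisor in
\cite[Conjecture~2.3]{Voj98}; for the proof we refer to
\cite[Theorem~A]{OAI26}. If $W$ is not geometrically integral, one regards
it as a variety over its field of constants. The case of three points on
$\PP^1$ in the same result is the $abc$ conjecture over $K$. We use that
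case only in Lemma~\ref{lem:projective-model}, and only when $K$ is not
totally real.

\begin{lemma}\label{lem:points}
Fix $n,r\ge1$.
\begin{enumerate}
\item If $P\in\PP^n(\Kb)$ has degree at most $r$, then
$\rd(P)\le(2r-2)h(P)+O(1)$.
\item For algebraic points $P_1,\ldots,P_m$, one has
$\rd(P_1,\ldots,P_m)\le\sum_i\rd(P_i)$.
\item Put $\nu=n\kappa r(\kappa r+1)$. For $R\ge1$, there are $O(R^\nu)$
points $P\in\PP^n(\Kb)$ of degree at most $r$ with $h(P)\le\log R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is \cite[Theorem~2]{Sil84}. The second holds because the
different of a compositum of number fields divides the product of their
differents. For the third, normalize one coordinate of $P$ to be $1$. Each
other coordinate has degree at most $\kappa r$ over $\Q$ and height at most
$\log R$. Its minimal polynomial over $\Z$ therefore has at most
$\kappa r+1$ coefficients, each of size $O(R^{\kappa r})$.
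\end{proof}

\subsection{Zeros of polynomials in boxes}
Since $\CO_K$ is a lattice in $K\otimes_\Q\mathbb R$, we have
$\#B(H)\asymp H^\kappa$ for $H\ge1$.

\begin{lemma}\label{lem:boxes}
\leavevmode
\begin{enumerate}
\item A nonzero polynomial $\Phi$ in $M$ variables over $\Kb$ vanishes on a
proportion at most $(\deg\Phi)/\#B(H)$ of $B(H)^M$.
\item Let $U\subseteq K^D$. If a nonzero polynomial $\Phi$ on $(K^D)^m$
vanishes on $U^m$, then a nonzero polynomial on $K^D$ of degree at most
$\deg\Phi$ vanishes on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is the Schwartz--Zippel bound. For the second, let $i$
be the largest index for which there are $u_1,\ldots,u_{i-1}\in U$ such that
$\Phi(u_1,\ldots,u_{i-1},\,\cdot\,)$ is a nonzero polynomial in the remaining
blocks of variables. By hypothesis $1\le i\le m$. Regard this polynomial as
a polynomial in the blocks $i+1,\ldots,m$, and choose a nonzero coefficient.
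It is a polynomial in the $i$th block, and it vanishes on $U$ by the
maximality of $i$.
\end{proof}

\subsection{Projective models of recursively enumerable sets}
\begin{lemma}\label{lem:projective-model}
Let $A\subseteq K=\A^1(K)$ be recursively enumerable. There are $l\ge1$ and
a closed subset $\Xc\subseteq\PP^1_K\times\PP^l_K$ such that:
\begin{enumerate}
\item the first projection maps $\Xc(K)$ onto $A$;
\item for every $a\in K$, the fibre $\Xc_a$ has points over every completion
of $K$;
\item $\Xc$ is the zero set of bihomogeneous forms of degree at most two in
the coordinates of $\PP^l$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Z$ is diophantine over $K$. This is \cite[Theorem~A]{BB26a} for
$\Q$ and \cite[Theorem~A]{BB26b} for totally real fields. In general it
follows from $abc$ over $K$ by \cite[Corollary~1.4]{BB26b}. Write elements of
$K$ in a $\Q$-basis with a common integer denominator. The
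Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat70} then shows that
$A$ is diophantine over $K$.

Thus $A$ is the first projection of $U(K)$ for a closed subvariety
$U\subseteq\A^1\times\A^N$. Let $\overline U$ be its closure in
$\PP^1\times\PP^N$. By \cite[Theorem~1.3]{Poo09}, there are a projective
$K$-variety $\Xc'$, possibly reducible, and a morphism $\Xc'\to\overline U$
mapping $\Xc'(K)$ onto $U(K)$. The induced map to $\PP^1$ and a projective
embedding identify $\Xc'$ with a closed subset of $\PP^1\times\PP^l$, with
$l\ge1$, satisfying (1).

Choose primes $p,q\equiv1\pmod8$, unramified in $K$, with $q\equiv1\pmod p$.
On a line in $\PP^l$ with coordinates $y,z$, let $Z$ be given by
\[
 (y^2-pz^2)(y^2-qz^2)(y^2-pqz^2)=0.
\]
None of $p,q,pq$ is a square in $K$, so $Z(K)=\varnothing$. On the other hand,
$p$ is a square in $\mathbb R$, $\Q_2$ and $\Q_q$, and $q$ is a square in
$\Q_p$. At every other prime one of the three units $p,q,pq$ is a square.
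Hence $\Xc=\Xc'\cup(\PP^1\times Z)$ satisfies (1) and (2).

Finally, choose defining forms for $\Xc$ which all have the same positive
degree in the coordinates of $\PP^l$, and apply the Veronese embedding of
that degree. These forms become linear in the new coordinates, and the
Veronese variety is defined by quadrics. This gives (3).
\end{proof}

\section{Canonical forms on families of zeros}
\label{sec:canonical}
Fix $n,e\ge1$. Let $V$ be the space of forms of degree $e$ in
$K[X_0,\ldots,X_n]$. Put $D=\dim V$, and identify $V$ with $K^D$ by the
monomial basis. This section is purely geometric.

\subsection{Orders of differential forms}
Let $W$ be a smooth projective integral $K$-variety with function field $L$.
We identify a prime divisor of $W$ with its normalized valuation $v$, and
write $\CO_v$ for its local ring and $\mathfrak m_v$ for the maximal ideal.
For $\omega\in\Omega^p_{L/K}$, let $v(\omega)$ be the supremum of the
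integers $k$ with $\omega\in\mathfrak m_v^k\,\Omega^p_{\CO_v/K}$. Then
$v(\omega\wedge\omega')\ge v(\omega)+v(\omega')$. If $\omega$ is a nonzero
form of top degree, then $\sum_vv(\omega)[v]$ is a canonical divisor.

For a nonzero vector $y\in L^{q+1}$, let $v(y)$ be the least valuation of an
entry, and put
\[
 \Hc_y=-\sum_vv(y)[v].
\]
If $y$ defines a morphism $W\to\PP^q$, then $\Hc_y$ represents the pullback
of the hyperplane class.

\begin{lemma}\label{lem:poles}
For $y_1,\ldots,y_p\in L$, one has
\[
 v(dy_1\wedge\cdots\wedge dy_p)\ge(p+1)\,v(1,y_1,\ldots,y_p).
\]
\end{lemma}
\begin{proof}
Write $y_k=z_k/z_0$ with $z_0,\ldots,z_p\in\CO_v$ and
$v(z_0)=-v(1,y_1,\ldots,y_p)$. The claim follows from
\[
 dy_1\wedge\cdots\wedge dy_p
 =z_0^{-p-1}\sum_{k=0}^p(-1)^kz_k\,
   dz_0\wedge\cdots\wedge\widehat{dz_k}\wedge\cdots\wedge dz_p.\qedhere
\]
\end{proof}

\subsection{Varying a form with a prescribed value}
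If $u$ is a form of degree $e$ over an extension of $K$ and $I$ is a set of
monomials of degree $e$, let $du_I$ denote the wedge product, in a fixed
order, of the differentials of the corresponding coefficients of $u$.

\begin{lemma}\label{lem:one-form}
Let $E\subseteq E'$ be finitely generated extensions of $K$. Let
$x\in E^{n+1}$ be nonzero and let $u\in V\otimes_KE'$. Suppose that the
coefficients of $u$ generate $E'$ over $E$, and that $u(x)\in E$. Put
\[
 b=\trdeg(E'/E),\qquad c=D-1-b.
\]
Then $c\ge0$. Moreover, there are homogeneous polynomials $\Delta_{I,j}$ of
degree $c$ over $\Z$, possibly zero, such that the differential forms
\begin{equation}\label{eq:beta}
 \beta_j=x_j^{-e}\sum_{|I|=b}\Delta_{I,j}(x)\,du_I\in\Omega^b_{E'/K}
 \qquad(x_j\ne0)
\end{equation}
all have the same nonzero image in $\Omega^b_{E'/E}$.
\end{lemma}
\begin{proof}
Let $V_x\subset V\otimes_KE'$ be the hyperplane of forms vanishing at $x$.
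A derivation $\partial\in\Der_E(E')$ kills both $x$ and $u(x)$. Applying it
to the coefficients of $u$, we obtain $(\partial u)(x)=0$. Thus
$\partial\mapsto\partial u$ is an $E'$-linear map $\Der_E(E')\to V_x$. It is
injective because the coefficients of $u$ generate $E'$. In characteristic
zero its source has dimension $b$, so its image has codimension $c\ge0$ in
$V_x$.

The ideal of the point $x$ is generated by the linear forms
$x_kX_{k'}-x_{k'}X_k$. Hence $V_x$ is spanned by their products with
monomials of degree $e-1$. Choose such products $w_1,\ldots,w_c$ spanning a
complement to the image of $\Der_E(E')$. The coefficients of each $w_k$ are
linear forms in $x$ over $\Z$. For $x_j\ne0$, consider
\begin{equation}\label{eq:determinant}
 (\partial_1,\ldots,\partial_b)\longmapsto
 \det\bigl(\partial_1u,\ldots,\partial_bu,\,w_1,\ldots,w_c,\,
           x_j^{-e}X_j^e\bigr).
\end{equation}
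This is an alternating $b$-linear form on $\Der_E(E')$, that is, an element
of $\Omega^b_{E'/E}$.

If $\partial_1,\ldots,\partial_b$ is a basis, the first $D-1$ columns in
\eqref{eq:determinant} form a basis of $V_x$, while the last column takes the
value $1$ at $x$. Thus \eqref{eq:determinant} is nonzero. Changing $j$
changes the last column by an element of $V_x$, so
\eqref{eq:determinant} is independent of $j$. Laplace expansion along the
first $b$ columns exhibits it as the image of a form \eqref{eq:beta}, where
the $\Delta_{I,j}(x)$ are signed maximal minors of
$(w_1,\ldots,w_c,X_j^e)$. These are homogeneous of degree $c$ in $x$.
\end{proof}

\subsection{Several forms with a common parameter}
\begin{proposition}\label{prop:canonical}
Let $W$ and $L$ be as above. Suppose that $L$ is generated over $K$ by the
entries of
\[
 t\in L^M,\qquad u_1,\ldots,u_m\in V\otimes_KL,\qquad
 \xi_1,\ldots,\xi_m\in L^{n+1},
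\]
where each $\xi_i$ has an entry equal to $1$. Assume:
\begin{enumerate}
\item[(C1)] The $M+mD$ entries of $t,u_1,\ldots,u_m$ are algebraically
independent over $K$.
\item[(C2)] One has $u_i(\xi_i)\in K(t,\xi_i)$ for every $i$.
\end{enumerate}
Then there are integers $\gamma_1,\ldots,\gamma_m$ with
\begin{equation}\label{eq:partial-sums}
 \gamma_1+\cdots+\gamma_k\ge k(e-2n)\qquad(1\le k\le m)
\end{equation}
such that
\begin{equation}\label{eq:effective}
 \Kc_W+(M+1)\Hc_{(1,t)}+D\sum_{i=1}^m\Hc_{(1,u_i)}
      -\sum_{i=1}^m\gamma_i\Hc_{\xi_i}
\end{equation}
is linearly equivalent to an effective divisor.
\end{proposition}
\begin{proof}
Define a tower of fields by
\[
 L_0=K(t),\qquad E_i=L_{i-1}(\xi_i),\qquad L_i=E_i(u_i),
\]
so that $L_m=L$. Put
\[
 a_i=\trdeg(E_i/L_{i-1}),\qquad b_i=\trdeg(L_i/E_i),\qquad
 c_i=D-1-b_i,
\]
and let $\gamma_i=e-n-1-c_i$. We have $a_i\le n$. By (C1),
\[
 kD\le\trdeg(L_k/L_0)=\sum_{i\le k}(a_i+D-1-c_i).
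\]
Hence $\sum_{i\le k}c_i\le k(n-1)$, which proves \eqref{eq:partial-sums}.

Choose a transcendence basis of $E_i/L_{i-1}$ among the entries of $\xi_i$,
and let $\alpha_i$ be the wedge product of its differentials. By (C2),
Lemma~\ref{lem:one-form} applies to $E_i\subseteq L_i$, with $x=\xi_i$ and
$u=u_i$. It gives $c_i\ge0$ and forms $\beta_{i,j}$, one for each nonzero
entry of $\xi_i$. Choose such an index $j_i$ for each $i$, and define
\[
 \omega_0=dt_1\wedge\cdots\wedge dt_M,\qquad
 \omega_i=\omega_{i-1}\wedge\alpha_i\wedge\beta_{i,j_i}.
\]
We claim that $\omega_i$ is a nonzero form of top degree for $L_i/K$, and
that it does not depend on $j_1,\ldots,j_i$. Suppose this holds for $i-1$.
Then $\omega_{i-1}\wedge\alpha_i$ is a nonzero form of top degree for
$E_i/K$. Its wedge product with a form in $\Omega^{b_i}_{L_i/K}$ depends only
on the image of that form in $\Omega^{b_i}_{L_i/E_i}$, and is nonzero when
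the image is nonzero. The claim follows from Lemma~\ref{lem:one-form}.

We may therefore estimate $\omega=\omega_m$ at a prime divisor $v$ using
indices $j_i$ that depend on $v$. Choose $j_i$ so that the corresponding
entry of $\xi_i$ has valuation $v(\xi_i)$. The numbers $v(\xi_i)$ and
$v(1,u_i)$ are nonpositive, and $b_i+1\le D$. Thus Lemma~\ref{lem:poles} and
\eqref{eq:beta} give
\begin{align*}
 v(\omega_0)&\ge(M+1)\,v(1,t),\\
 v(\alpha_i)&\ge(n+1)\,v(\xi_i),\\
 v(\beta_{i,j_i})&\ge(c_i-e)\,v(\xi_i)+D\,v(1,u_i).
\end{align*}
Adding these inequalities, we obtain
\[
 v(\omega)\ge(M+1)\,v(1,t)+D\sum_iv(1,u_i)-\sum_i\gamma_i\,v(\xi_i).
\]
This says that \eqref{eq:effective} is effective when $\Kc_W$ is the divisor
of $\omega$.
\end{proof}

\begin{remark}
The form $u_i$ need not be generic over $L_{i-1}$, since the earlier points
may depend on it. An individual $\gamma_i$ can therefore be negative. The
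partial sums in \eqref{eq:partial-sums} will suffice once the points are
ordered by height.
\end{remark}

\section{A height inequality for neighbouring hypersurfaces}
\label{sec:height}
Keep $V$ and $D$ as in the preceding section. Let $g\in K[X_0,\ldots,X_n]$
be a nonzero form. Let $G(t;X)$ be a form of degree $e+\deg g$ in $X$ whose
coefficients are polynomials over $K$ in $t=(t_1,\ldots,t_M)$.

\begin{proposition}[Simultaneous height inequality]\label{prop:height}
Let $m,r\ge1$, and suppose that $e\ge2n+2r-1$. There are a nonzero polynomial
$\Phi$ on $K^M\times V^m$ and a constant $C$ with the following property.
Let $t\in K^M$ and $u_1,\ldots,u_m\in V$ satisfy
$\Phi(t,u_1,\ldots,u_m)\ne0$. Let $P_1,\ldots,P_m\in\PP^n(\Kb)$ have degree
at most $r$ and satisfy
\begin{equation}\label{eq:system}
 G(t;P_i)+g(P_i)u_i(P_i)=0,\qquad g(P_i)\ne0\qquad(1\le i\le m).
\end{equation}
Then
\begin{equation}\label{eq:height}
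 \sum_{i=1}^mh(P_i)\le(2M+3)\,h(t)+(2D+1)\sum_{i=1}^mh(u_i)+C.
\end{equation}
\end{proposition}
\begin{proof}
Call a solution $(t,u_1,P_1,\ldots,u_m,P_m)$ of \eqref{eq:system}
\emph{admissible} if $t$ and the $u_i$ are defined over $K$, the $P_i$ have
degree at most $r$, and
\[
 h(P_1)\ge h(P_2)\ge\cdots\ge h(P_m).
\]
It suffices to find $\Phi$ and $C$ that work for admissible solutions.
Indeed, one can then replace $\Phi$ by the product of its images under all
permutations of $u_1,\ldots,u_m$.

Let $\mathcal W\subseteq\A^M\times(\A^D\times\PP^n)^m$ be the locally closed
subset defined over $K$ by \eqref{eq:system}. We show, by Noetherian
induction, that for each closed subset $W_0\subseteq\mathcal W$ there are
$\Phi$ and $C$ that work for the admissible solutions in $W_0$. The assertion
is stable under finite unions: multiply the polynomials and take the largest
constant. We may thus assume that $W_0$ is integral. If the projection
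$W_0\to\A^M\times(\A^D)^m$ is not dominant, choose $\Phi\ne0$ vanishing on
its image. There is then nothing to prove.

Suppose that the projection is dominant. Let $W$ be a smooth projective
resolution of the closure of $W_0$ in $\PP^M\times(\PP^D\times\PP^n)^m$.
At its generic point, choose coordinates $\xi_i$ for $P_i$ with one entry
equal to $1$. Dominance gives (C1), and
\[
 u_i(\xi_i)=-G(t;\xi_i)/g(\xi_i)
\]
gives (C2). Let $\gamma_1,\ldots,\gamma_m$ be supplied by
Proposition~\ref{prop:canonical}. The divisor
\[
 A=\Hc_{(1,t)}+\sum_i\Hc_{(1,u_i)}+\sum_i\Hc_{\xi_i}
\]
is big, since it is the pullback of an ample divisor by a morphism that is
birational onto its image.

Choose a dense open subset of $W_0$ over which the resolution is an
isomorphism. Shrink it so that it avoids the effective divisor of
Proposition~\ref{prop:canonical}, and the exceptional set of
Theorem~\ref{thm:vojta} for $A$, $\rho=r^m$ and $\varepsilon=1/2$.
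Let $w$ be an admissible solution in this open subset, and put
\[
 S=\sum_ih(P_i),\qquad S'=\sum_ih(u_i).
\]
Write $h_i=h(P_i)$ and $h_{m+1}=0$. The differences $h_k-h_{k+1}$ are
nonnegative, so partial summation and \eqref{eq:partial-sums} give
\[
 \sum_{i=1}^m\gamma_ih_i
 =\sum_{k=1}^m(\gamma_1+\cdots+\gamma_k)(h_k-h_{k+1})
 \ge(e-2n)S.
\]
By \eqref{eq:effective},
\begin{equation}\label{eq:lower}
 h_{\Kc_W}(w)\ge(e-2n)S-(M+1)h(t)-DS'-O(1).
\end{equation}
On the other hand, $K(w)=K(P_1,\ldots,P_m)$ has degree at most $r^m$ over
$K$. Theorem~\ref{thm:vojta} and Lemma~\ref{lem:points} give
\begin{equation}\label{eq:upper}
 h_{\Kc_W}(w)\le(2r-2)S+\tfrac12\bigl(h(t)+S'+S\bigr)+O(1).
\end{equation}
Since $e-2n-(2r-2)\ge1$, comparison of \eqref{eq:lower} and
\eqref{eq:upper} yields
\[
 \tfrac12S\le\bigl(M+\tfrac32\bigr)h(t)+\bigl(D+\tfrac12\bigr)S'+O(1).
\]
This is \eqref{eq:height} on the chosen open subset. The induction hypothesis
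applies to its complement in $W_0$.
\end{proof}

\begin{remark}\label{rem:range}
The polynomial $\Phi$ and the constant $C$ depend on $m$, but the two
coefficients in \eqref{eq:height} do not. This is the feature used in the
next section.

For $r=1$, the hypothesis on $e$ cannot be weakened to $e\ge2n-3$.
Every hypersurface of degree $e\le2n-3$ contains a line over $\Kb$. The pairs
consisting of a line and a form vanishing on it make up a vector bundle over
the Grassmannian, so the forms over $K$ vanishing on a $K$-line are Zariski
dense in $V$. Their zeros have unbounded height, and the proposition fails
with $G=0$ and $g=1$. The full Poonen--Voloch conjecture therefore requires
a further idea.
\end{remark}

\section{Counting hypersurfaces with a point of small degree}
\label{sec:counting}
We use the notation of Theorem~\ref{counting theorem}. Regard a tuple
$(f_1,\ldots,f_s)$ as a vector $t\in K^M$, and put
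$G(t;X)=g_1f_1+\cdots+g_sf_s$. Fix an index $j$ with $g_j\ne0$, and take
$g=g_j$ and $e=e_j$ in the preceding section. For $u\in V$, let $t+u$ denote
the tuple obtained by adding $u$ to $f_j$. Thus
\[
 G(t+u;X)=G(t;X)+g(X)u(X).
\]
By an \emph{extra zero} of $t$ we mean a point $P\in\PP^n(\Kb)$ of degree at
most $r$ with $G(t;P)=0$ and $g(P)\ne0$. With $\nu$ as in
Lemma~\ref{lem:points}, put
\[
 \delta=\frac1{2\nu},\qquad\eta=\frac{\delta}{4D+2}.
\]

\subsection{Small zeros}
\begin{lemma}\label{lem:small}
The proportion of $t\in B(H)^M$ having an extra zero of height at most
$\delta\log H$ is $O(H^{-1/2})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:points}(3), there are $O(H^{1/2})$ possible points $P$.
For each of them, $G(t;P)$ is a linear form in $t$ over $\Kb$, which is
nonzero because $g(P)\ne0$. By Lemma~\ref{lem:boxes}(1), it vanishes on a
proportion $O(H^{-\kappa})$ of $B(H)^M$.
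\end{proof}

\subsection{Large zeros}
\begin{lemma}\label{lem:large}
The proportion of $t\in B(H)^M$ having an extra zero of height greater than
$\delta\log H$ is $O(H^{-\eta})$.
\end{lemma}
\begin{proof}
Let $\mathcal A\subseteq B(H)^M$ be the set in question. For
$t\in B(2H)^M$, put
\[
 U_t=\{u\in B(H^\eta)^D:t+u\in\mathcal A\}.
\]
If $t'\in\mathcal A$ and $u\in B(H^\eta)^D$, then $t'-u\in B(2H)^M$. Hence
\begin{equation}\label{eq:average}
 \#\mathcal A\cdot\bigl(\#B(H^\eta)\bigr)^D=\sum_{t\in B(2H)^M}\#U_t.
\end{equation}

Fix an integer $m>(4M+6)/\delta$, and take $\Phi$ and $C$ from
Proposition~\ref{prop:height}. They do not depend on $H$. Suppose that
$u_1,\ldots,u_m\in U_t$ and $\Phi(t,u_1,\ldots,u_m)\ne0$. For each $i$,
choose an extra zero of $t+u_i$ of height greater than $\delta\log H$.
Then \eqref{eq:height} gives
\[
 m\delta\log H\le(2M+3)\log(2H)+\tfrac12m\delta\log H+C.
\]
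As $m\delta/2>2M+3$, this is impossible for $H$ larger than a constant
independent of $t$. For such $H$, the polynomial $\Phi(t,\,\cdot\,)$
therefore vanishes on $U_t^m$ for every $t\in B(2H)^M$.

The vectors $t$ for which $\Phi(t,\,\cdot\,)$ is the zero polynomial are
zeros of one fixed nonzero polynomial. They form a proportion
$O(H^{-\kappa})$ of $B(2H)^M$. For every other $t$,
Lemma~\ref{lem:boxes}(2) gives a nonzero polynomial of degree at most
$\deg\Phi$ vanishing on $U_t$. By Lemma~\ref{lem:boxes}(1),
\[
 \#U_t\le(\deg\Phi)\bigl(\#B(H^\eta)\bigr)^{D-1}.
\]
Substituting in \eqref{eq:average}, we obtain
\[
 \#\mathcal A\ll\bigl(\#B(2H)\bigr)^M
                \bigl(H^{-\kappa}+H^{-\kappa\eta}\bigr).
\]
Since $\#B(2H)\ll\#B(H)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counting theorem}]
A zero of $F$ of degree at most $r$ which is not a common zero of the $g_j$
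is an extra zero for some index $j$. Apply Lemmas~\ref{lem:small}
and~\ref{lem:large} for each of the finitely many indices, and let $\theta$
be the least of the corresponding values of $\eta$.
\end{proof}

\section{Completion of the main theorem}
\label{sec:completion}

\subsection{Smooth hypersurfaces through a given variety}
For $l<n$, we regard $\PP^l$ as the subspace $X_{l+1}=\cdots=X_n=0$ of
$\PP^n$. Recall that a form $F$ defines a smooth hypersurface exactly when
$\Disc(F)\ne0$, where the discriminant is a polynomial in the coefficients
of $F$.

\begin{lemma}\label{lem:smooth}
Let $n\ge2l+1$. Let $g_1,\ldots,g_s$ be forms over $\Kb$ of degree less than
$d$, among which are $X_{l+1},\ldots,X_n$. Then
$\Disc(\sum_jg_jf_j)$ is a nonzero polynomial in the coefficients of the
forms $f_j$ of degree $d-\deg g_j$.
\end{lemma}
\begin{proof}
Let $Z\subseteq\PP^l$ be the common zero set of the $g_j$. It is the base
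locus of the linear system of forms $F=\sum_jg_jf_j$. By Bertini's theorem,
a general member is smooth outside $Z$.

For $i>l$, let $w_i$ be the form $f_j$ which multiplies $X_i$. On $Z$ we have
\[
 \frac{\partial F}{\partial X_i}
 =\sum_j\frac{\partial g_j}{\partial X_i}\,f_j=w_i+R_i,
\]
where the form $R_i$ does not involve $w_{l+1},\ldots,w_n$. We can thus
choose the $w_i$ so that the $n-l\ge l+1$ forms $w_i+R_i$ have no common zero
on $\PP^l$. The resulting hypersurface is smooth along $Z$. Since $Z$ is
projective, this is an open condition on $F$. A general member is therefore
smooth everywhere.
\end{proof}

\begin{proposition}\label{prop:same-points}
Let $X\subseteq\PP^l_K$ be the zero set of finitely many forms of degree at
most $d_0$, where $d_0\ge1$. Let $n\ge2l+1$ and $d\ge2n+1+d_0$. Then the
ideal generated by these forms and $X_{l+1},\ldots,X_n$ contains a form
$F\in\Sc_{n,d}(K)$ with
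\[
 Y_F(K)=X(K).
\]
\end{proposition}
\begin{proof}
Let $g_1,\ldots,g_s$ be the indicated generators. Their common zero set in
$\PP^n$ is $X$. By Theorem~\ref{counting theorem} with $r=1$, the form
$F=\sum_jg_jf_j$ satisfies $Y_F(K)=X(K)$ for a proportion of tuples tending
to $1$ as $H\to\infty$. By Lemmas~\ref{lem:smooth} and~\ref{lem:boxes}(1),
it is smooth for a proportion tending to $1$ as well. For large $H$, some
tuple has both properties.
\end{proof}

\subsection{Undecidability}
\begin{proof}[Proof of Theorem~\ref{main theorem}]
Choose a recursively enumerable set $A\subseteq K$ whose complement is not
recursively enumerable. Let $\Xc\subseteq\PP^1\times\PP^l$ be given by
Lemma~\ref{lem:projective-model}, and put $n_0=2l+1$. Fix $n\ge n_0$ and
$d\ge2n+3$.

For $a\in K$, let $J_a\subseteq K[X_0,\ldots,X_n]$ be the ideal generated by
$X_{l+1},\ldots,X_n$ and the specializations at $a$ of the forms in
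Lemma~\ref{lem:projective-model}(3). The set of pairs $(a,F)$ with
$F\in J_a\cap\Sc_{n,d}(K)$ is recursively enumerable. For each such pair,
$Y_F$ contains $\Xc_a$. In particular it has points over every completion of
$K$, and it has a $K$-point if $a\in A$. If $a\notin A$, then
$\Xc_a(K)=\varnothing$, and Proposition~\ref{prop:same-points} with $d_0=2$
gives such an $F$ with $Y_F(K)=\varnothing$. Thus
\begin{equation}\label{eq:certificate}
 a\notin A\quad\Longleftrightarrow\quad
 J_a\cap\Nc_{n,d}(K)\ne\varnothing.
\end{equation}
If $\Nc_{n,d}(K)$ were recursively enumerable, then \eqref{eq:certificate}
would allow us to enumerate $K\setminus A$, a contradiction. An algorithm
for smooth, everywhere locally soluble hypersurfaces would give the same
contradiction, since all the forms in $J_a\cap\Sc_{n,d}(K)$ define
hypersurfaces of this kind.
\end{proof}

\begin{remark}
The argument never needs to know which form in $J_a$ works. Consequently no
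effectivity is required in Theorem~\ref{thm:vojta}. It also shows that no
obstruction with mechanically checkable certificates can account for all
failures of the Hasse principle in $\Sc_{n,d}(K)$.
\end{remark}

\section{Applications}
\label{sec:applications}
The first two applications do not use the diophantine definability of $\Z$.
The third combines it with Theorem~\ref{counting theorem}, applied to the
total space of a family.

\subsection{The Poonen--Voloch conjecture}
\begin{proof}[Proof of Corollary~\ref{cor:PV}]
Put $r=\lfloor(d+1)/2\rfloor-n$. Then $r\ge1$ and $d\ge2n+2r-1$, so
Theorem~\ref{counting theorem} with $s=1$ and $g_1=1$ gives the first
assertion. Singular forms have density zero by Lemma~\ref{lem:boxes}(1).
Over $\Q$, the proportion of forms with a nontrivial zero over every
completion tends to a positive limit \cite[Theorem~3.6]{PV04}. The same limit
is therefore the density of smooth counterexamples to the Hasse principle.
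\end{proof}

\begin{remark}
For $n\ge4$ these counterexamples are simply connected and have only constant
Brauer classes, so the \'etale Brauer--Manin obstruction explains none of
them. Intersecting with a line shows that every $Y_F$ has a point of degree
at most $d$. For fixed $n$ and large $d$, the degree bound in
Corollary~\ref{cor:PV} thus has the correct order of magnitude.
\end{remark}

\subsection{A question of Poonen}
\begin{corollary}\label{cor:equivalence}
Deciding whether an arbitrary $K$-variety has a $K$-point is Turing
equivalent to deciding whether a smooth projective geometrically integral
hypersurface over $K$ has a $K$-point.
\end{corollary}
\begin{proof}
The second problem is a special case of the first. Conversely, suppose that
an oracle for the second is given. By passing to an affine cover and using
the algorithm of \cite[Theorem~1.3]{Poo09}, we may assume that the input is
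a projective variety $X\subseteq\PP^l$, with $l\ge1$. Search in parallel for
a $K$-point of $X$, and for a smooth hypersurface in $\PP^{2l+1}$ which
contains $X$ and has no $K$-point. Such hypersurfaces are geometrically
integral, so the oracle applies to them. By
Proposition~\ref{prop:same-points}, exactly one of the searches succeeds.
\end{proof}

\subsection{One-parameter families}
\begin{proof}[Proof of Corollary~\ref{cor:specialization}]
Take $\Xc\subseteq\PP^1\times\PP^l$ from Lemma~\ref{lem:projective-model}.
Put $n=2l+1$ and $N=2n+1$, and consider
\[
 \Xc\subseteq\PP^1\times\PP^n\subseteq\PP^N,
\]
where the second inclusion is the Segre embedding, with coordinates
$T_0X_i$ and $T_1X_i$. For a form $q$ on $\PP^N$, write $q(T;X)$ for the
polynomial obtained by setting $T_0=1$ and $T_1=T$. Choose forms
$g_1,\ldots,g_s$ on $\PP^N$ with common zero set $\Xc$, including the
coordinates $T_0X_i$ for $i>l$. Choose $d$ with $e_j=d-\deg g_j\ge2N+1$ for
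all $j$.

For a tuple $f=(f_1,\ldots,f_s)$ of forms on $\PP^N$ of degrees $e_j$, put
$F=\sum_jg_jf_j$. By Theorem~\ref{counting theorem}, for a set of tuples of
density one, the $K$-zeros of $F$ in $\PP^N$ are exactly the points of
$\Xc(K)$. For such a tuple and every $a\in K$, the zero scheme $Y_a$ of
$F(a;X)$ contains $\Xc_a$ and satisfies $Y_a(K)=\Xc_a(K)$. It therefore has
points over every completion, and it has a $K$-point exactly when $a\in A$.
It remains to show that, for a set of tuples of density one, $Y_a$ is a
smooth hypersurface for all $a\in K$.

Let $w=(w_1,\ldots,w_s)$ be forms in $X$ of degrees $e_j$ with indeterminate
coefficients, and put
\[
 \Delta(T,w)=\Disc\Bigl(\sum_jg_j(T;X)\,w_j(X)\Bigr)\in K[T,w].
\]
By Lemma~\ref{lem:smooth}, $\Delta(a,w)$ is a nonzero polynomial for every
$a\in\Kb$. Hence each irreducible factor $\Psi$ of $\Delta$ has degree
$\rho\ge1$ in $w$. Let $\widetilde\Psi(T,f)$ be obtained from $\Psi$ by
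substituting
\[
 w_j=f_j(T;X)=\sum_{k=0}^{e_j}T^kw_{j,k}(X).
\]
The linear map $f_j\mapsto(w_{j,k})_k$ is surjective, so the coefficients of
the $w_{j,k}$ are part of a system of linear coordinates on the space of
tuples $f$. Replacing $w_{j,0}$ by $\sum_kT^kw_{j,k}$ is an invertible change
of variables over $K[T]$. Consequently $\widetilde\Psi$ is irreducible in
$K[T,f]$. Setting $w_{j,k}=0$ for all $k\ne2$ multiplies the part of $\Psi$
of degree $\rho$ in $w$ by $T^{2\rho}$. Thus $\widetilde\Psi$ has degree at
least two in $T$.

By the quantitative form of Hilbert's irreducibility theorem
(\cite{Coh81}; see also \cite[Sections~9.2 and~13.1]{Ser97}), for a set of
tuples $f$ of density one, each of the finitely many polynomials
$\widetilde\Psi(T,f)$ is irreducible in $K[T]$ and keeps its degree in $T$.
None of them then has a root in $K$. Hence $\Disc(F(a;X))\ne0$ for all
$a\in K$, as required.
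\end{proof}

\end{document}
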